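\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\|#1\|}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{A short proof of global well-posedness for a class of\\
Boussinesq--Navier--Stokes systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Miao and Xue on the global
well-posedness, for rough initial data, of the 2D system
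\[
\partial_t u+u\cdot\nabla u+\nabla P+|D|^{\alpha}u=\theta e_2,\qquad
\partial_t\theta+u\cdot\nabla\theta+|D|^{\beta}\theta=0,\qquad \dv u=0 .
\]
The vorticity is bounded in $L^p$ by a single Gronwall inequality, with no
bootstrap in the exponent and no paradifferential calculus. The argument covers
the larger range $\frac23<\alpha<1$, $1-\alpha<\beta<\alpha$, and it bounds the
vorticity and the temperature uniformly in time.
\end{abstract}

\section{Introduction}

We study the Cauchy problem
\begin{equation}\label{eq:B}
\begin{cases}
\partial_t u+u\cdot\nabla u+\nabla P+|D|^{\alpha}u=\theta e_2,
 \qquad (t,x)\in\R^+\times\R^2,\\
\partial_t\theta+u\cdot\nabla\theta+|D|^{\beta}\theta=0,\\
\dv u=0,\\
u|_{t=0}=u^0,\quad \theta|_{t=0}=\theta^0,
\end{cases}
\end{equation}
for a velocity $u=(u^1,u^2)$, a temperature $\theta$ and a pressure $P$. Here
$e_2=(0,1)$ and $|D|^a$ is the Fourier multiplier with symbol $|\xi|^a$. The
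vorticity $\omega:=\partial_1u^2-\partial_2u^1$ satisfies
\begin{equation}\label{eq:omega}
\partial_t\omega+u\cdot\nabla\omega+|D|^{\alpha}\omega=\partial_1\theta ,
\end{equation}
and the difficulty is that the two dissipative terms must together make up for
the derivative on $\theta$.

Without thermal diffusion, global regularity was proved by Chae \cite{Chae} and
Hou--Li \cite{HL} for $\alpha=2$, and by Hmidi--Keraani--Rousset \cite{HKR1} for
$\alpha=1$. The last authors introduced the device of subtracting a Riesz
transform of $\theta$ from $\omega$; see also \cite{HKR2}. Miao and Xue
\cite{MX} carried it over to $\alpha<1$. They obtained global well-posedness for
rough data when
\begin{equation}\label{eq:Pi}
\tfrac{6-\sqrt6}{4}<\alpha<1,\qquad
1-\alpha<\beta\le\min\Big\{\tfrac{7+2\sqrt6}{5}\alpha-2,\
\tfrac{\alpha(1-\alpha)}{\sqrt6-2\alpha},\ 2-2\alpha\Big\}.
\end{equation}
For smooth solutions this region was enlarged by Ye \cite{Ye} and by Zhou et
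al.\ \cite{Zhou}. Stefanov--Wu--Xu--Ye \cite{SWXY1} then reached the whole range
$\frac23<\alpha<1$, $\alpha+\beta>1$; we follow here the account in
\cite{SWXY2}, which treats part of the range $\alpha\le\frac23$. For the
critical line $\alpha+\beta=1$ we refer to \cite{JMWZ} and to the recent work of
Li--Wu--Xu--Ye \cite{LWXY}.

The purpose of this paper is to prove the theorem of \cite{MX} by a direct
argument. With $\cX:=H^{1-\alpha}\cap B^{1-\alpha}_{\infty,1}$, the result reads
as follows.

\begin{theorem}\label{thm:main}
Let $\frac23<\alpha<1$, $1-\alpha<\beta<\alpha$ and
$\max\{\frac{2}{\alpha+\beta-1},\frac4\alpha\}<p<\infty$. For every
$\theta^0\in\cX$ and every divergence-free $u^0\in H^1\cap\dot W^{1,p}$, the
system \eqref{eq:B} has a unique global solution with
\begin{equation}\label{eq:class}
u\in L^\infty_{loc}(\R^+,H^1\cap\dot W^{1,p})\cap
L^1_{loc}(\R^+,B^1_{\infty,1}),\qquad \theta\in L^\infty_{loc}(\R^+,\cX).
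\end{equation}
There is a constant $C_0$ such that, for all $t>0$,
\begin{gather}
\norm{\nabla u(t)}_{L^2\cap L^p}+\norm{\theta(t)}_{\cX}\le C_0,\qquad
\norm{u(t)}_{L^2}\le C_0(1+t),\label{eq:bound1}\\
\norm{u(t)}_{B^1_{\infty,1}}\le C_0\big(1+t+t^{-\frac{2}{\alpha p}}\big).
\label{eq:bound2}
\end{gather}
In particular $u\in L^\sigma_{loc}(\R^+,B^1_{\infty,1})$ for every
$\sigma\in[1,\frac{\alpha p}{2}[$.
\end{theorem}

\begin{remark}
Theorem 1.1 of \cite{MX} concerns the same data, with $(\alpha,\beta)$ as in
\eqref{eq:Pi}, $\frac{2}{\alpha+\beta-1}<p<\infty$ and
$1\le\sigma<\frac{\alpha}{1-\alpha+2/p}$. All these cases are covered. Indeed
$\alpha>\frac23$ and $\beta\le2-2\alpha$ give $\beta<\alpha$ and
$\frac{2}{\alpha+\beta-1}\ge\frac{2}{1-\alpha}>\frac4\alpha$, while
$\frac{\alpha}{1-\alpha+2/p}<\frac{\alpha p}{2}$.
\end{remark}

\begin{remark}
The statement in \cite{MX} is printed with $L^\infty(\R^+)$ in place of
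$L^\infty_{loc}(\R^+)$, although the bounds proved there grow like a triple
exponential of $t$. By \eqref{eq:bound1}, the printed statement is true for
every norm involved except $\norm{u}_{L^2}$. For that norm it is false
(Proposition \ref{prop:growth}), so it has to be read locally in time.
\end{remark}

Let us describe the proof. As in \cite{HKR1,MX} we use an unknown
$\Gamma:=\omega-\cR\theta$, where $\cR$ has order $1-\alpha$. We take from
\cite{LWXY} the choice $\cR=\partial_1(|D|^\alpha-|D|^\beta)^{-1}$ at high
frequencies. Let $A(t):=1+\sup_{\tau\le t}\norm{\nabla u(\tau)}_{L^2\cap L^p}$.
Everything follows from the two inequalities
\[
\norm{\Gamma(t)}_{L^2\cap L^p}^2\le
C_0+C_0\int_0^t\norm{\theta}_{L^\infty}^2A^2\dd\tau,\qquad
\norm{\cR\theta(t)}_{L^2\cap L^p}\le C_0A(t)^{\frac{1-\alpha}{\beta-2/p}} .
\]
The first holds when $\alpha>\frac23$, because a transport-diffusion equation
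accepts, in every $L^r$ with $2\le r<\infty$, a force that is $\frac\alpha2$
derivatives rougher than $L^r$. The second comes from the temperature equation
alone, and its exponent is less than $1$ precisely when
$p>\frac{2}{\alpha+\beta-1}$. Combining the two bounds $A$.

In \cite{MX,Ye}, by contrast, $\Gamma$ is estimated first in $L^2$, then in
$L^r$ for a carefully chosen $r<4$, then in Besov spaces, and a Lipschitz bound
for $u$ is reached only after these stages. The velocity is split into the
parts generated by $\Gamma$ and by $\theta$, and the commutators are handled by
paraproducts. We need none of this, and we replace the Osgood argument of
\cite{MX} for uniqueness by a linear energy estimate. Apart from textbook
inequalities, the only result we quote is the local theory of smooth solutions.

Section 2 fixes notation and proves two linear estimates. Section 3 deals with
$\cR$ and the commutators, and Section 4 contains the proof of Theorem
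\ref{thm:main}. A lemma used for uniqueness and the example of energy growth are
placed in Section 5.

\section{Preliminaries}

\subsection{Notations}

\noindent$\bullet$ $\R^+=[0,\infty[$, $r'$ is the conjugate exponent of $r$, and
$\langle\cdot,\cdot\rangle$ is the $L^2$ pairing. We put
$\delta_yf(x):=f(x-y)-f(x)$, and $K_\lambda(x):=\lambda^2K(\lambda x)$ for a
kernel $K$ and $\lambda>0$.

\noindent$\bullet$ The constants in $\lesssim$ and $C$ depend only on the
exponents and on fixed kernels. The constant $C_0$ may also depend on an upper
bound for $\norm{u^0}_{H^1\cap\dot W^{1,p}}+\norm{\theta^0}_{\cX}$, but never on
time.

\noindent$\bullet$ \emph{Smooth} means in $H^m$ for all $m$, and $C^1$ in time
with values in these spaces. Other solutions are understood in the sense of
distributions, the pressure being removed by the Leray projector.

\subsection{Littlewood--Paley decomposition and Besov spaces}

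We use the standard radial cut-offs $\chi$ and $\varphi$ of \cite[Chapter 2]{BCD},
supported in $\{|\xi|\le\frac43\}$ and $\{\frac34\le|\xi|\le\frac83\}$. Let
$\dot\Delta_j:=\varphi(2^{-j}D)$ and
$\widetilde\Delta_j:=\dot\Delta_{j-1}+\dot\Delta_j+\dot\Delta_{j+1}$ for
$j\in\mathbb Z$. Let $\Delta_{-1}:=\chi(D)$, $\Delta_q:=\dot\Delta_q$ for
$q\ge0$, and $S_n:=\sum_{-1\le q<n}\Delta_q$. Then
\[
\norm{f}_{B^s_{r,m}}:=
\big\|\big(2^{qs}\norm{\Delta_qf}_{L^r}\big)_{q\ge-1}\big\|_{\ell^m},\qquad
\norm{f}_{\dot B^s_{r,1}}:=\sum_{j\in\mathbb Z}2^{js}\norm{\dot\Delta_jf}_{L^r}.
\]
Recall that $H^s=B^s_{2,2}$ and $B^1_{\infty,1}\hookrightarrow W^{1,\infty}$. We
freely use Bernstein's inequalities and the Calder\'on--Zygmund bound
$\norm{\nabla u}_{L^r}\lesssim\norm{\omega}_{L^r}$ for $1<r<\infty$. We also need
\begin{equation}\label{eq:diff}
\norm{\delta_yu}_{L^r}\le|y|\,\norm{\nabla u}_{L^r},\qquad
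\norm{\delta_yu}_{L^\infty}\lesssim|y|^{1-\frac2p}\norm{\nabla u}_{L^p}
\quad(p>2),
\end{equation}
the second being Morrey's inequality. Finally, by Plancherel's theorem, for
$0<a<2$ there is $c_a>0$ such that
\begin{equation}\label{eq:form}
\langle|D|^af,g\rangle=\frac{c_a}{2}\iint\delta_yf(x)\,\delta_yg(x)\,
\frac{\dd x\dd y}{|y|^{2+a}},\qquad f,g\in H^{\frac a2}.
\end{equation}

\subsection{Transport-diffusion equation}

In this subsection $0<a<1$, and $f,u,F$ are smooth and satisfy
\begin{equation}\label{eq:TD}
\partial_tf+u\cdot\nabla f+|D|^af=F,\qquad\dv u=0 .
\end{equation}
For $2\le r<\infty$ set $g:=|f|^{r-2}f$ and $\cD:=\langle|D|^af,g\rangle$. Then
\begin{equation}\label{eq:energy}
\frac1r\frac{\mathrm d}{\mathrm dt}\norm{f}_{L^r}^r+\cD=\langle F,g\rangle .
\end{equation}
Since $\delta_yf\,\delta_yg\ge0$, formula \eqref{eq:form} shows that $\cD\ge0$.
This gives the maximum principle \cite{CC}
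\begin{equation}\label{eq:MP}
\norm{f(t)}_{L^r}\le\norm{f(0)}_{L^r}+\int_0^t\norm{F}_{L^r}\dd\tau,
\qquad 2\le r\le\infty .
\end{equation}
The next two propositions make use of $\cD$ instead of discarding it.

Fix an even Schwartz function $k\ge0$ with $\int k=1$ and with $\widehat k$
supported in $\{|\xi|\le\frac12\}$. For instance, normalize the square of a real
radial Schwartz function with spectrum in $\{|\xi|\le\frac14\}$.

\begin{proposition}\label{prop:damp}
There is $\mu=\mu(a)>0$ such that, for all $\lambda>0$ and $r\in[2,\infty]$,
\[
\norm{f(t)}_{L^r}\le e^{-\mu\lambda^at}\norm{f(0)}_{L^r}+\sup_{\tau\le t}
\Big(\frac{\norm{F(\tau)}_{L^r}}{\mu\lambda^{a}}
+\norm{k_\lambda\star f(\tau)}_{L^r}\Big).
\]
The term $k_\lambda\star f$ vanishes if $\lambda=2^q$ and $f$ is in the range of
$\dot\Delta_q$.
\end{proposition}

\begin{proof}
Choose $\mu$ with $\mu k(y)\le c_a|y|^{-2-a}$ for all $y$. By scaling,
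$\mu\lambda^ak_\lambda(y)\le c_a|y|^{-2-a}$ as well. For $r<\infty$, formula
\eqref{eq:form} gives
\[
\cD\ge\frac{\mu\lambda^a}{2}\iint\delta_yf\,\delta_yg\,k_\lambda(y)\dd x\dd y
=\mu\lambda^a\langle f-k_\lambda\star f,g\rangle .
\]
Hence, by \eqref{eq:energy} and H\"older's inequality,
\[
\frac{\mathrm d}{\mathrm dt}\norm{f}_{L^r}+\mu\lambda^a\norm{f}_{L^r}
\le\norm{F}_{L^r}+\mu\lambda^a\norm{k_\lambda\star f}_{L^r}.
\]
We integrate in time. As $\mu$ does not depend on $r$, we may let $r\to\infty$
in the integrated inequality. The last assertion follows from the supports of
$\widehat k$ and $\varphi$.
\end{proof}

\begin{proposition}\label{prop:rough}
For every $r\in[2,\infty[$,
\[
\norm{f(t)}_{L^r}^2\le\norm{f(0)}_{L^r}^2
+C\int_0^t\norm{F}_{\dot B^{-a/2}_{r,1}}^2\dd\tau .
\]
\end{proposition}

\begin{proof}
By the mean value theorem,
$|\delta_yg|^2\le(r-1)\big(|f|+|f(\cdot-y)|\big)^{r-2}\,\delta_yf\,\delta_yg$.
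H\"older's inequality with $\frac1{r'}=\frac{r-2}{2r}+\frac12$ therefore gives
\[
\norm{\delta_yg}_{L^{r'}}^2\lesssim\norm{f}_{L^r}^{r-2}
\int\delta_yf\,\delta_yg\dd x,\qquad\text{so that}\qquad
\int\norm{\delta_yg}_{L^{r'}}^2\frac{\dd y}{|y|^{2+a}}
\lesssim\norm{f}_{L^r}^{r-2}\,\cD .
\]
Let $h$ be the kernel of $\widetilde\Delta_0$. It has mean zero, so
$\widetilde\Delta_jg=\int h_{2^j}(y)\,\delta_yg\dd y$. Since
$\int|h_{2^j}(y)|^2|y|^{2+a}\dd y=C2^{-ja}$, the Minkowski and Cauchy--Schwarz
inequalities yield
\[
\norm{\widetilde\Delta_jg}_{L^{r'}}\lesssim
2^{-\frac{ja}{2}}\norm{f}_{L^r}^{\frac r2-1}\cD^{\frac12},\qquad j\in\mathbb Z .
\]
Consequently
\[
\langle F,g\rangle=\sum_{j\in\mathbb Z}
\langle\dot\Delta_jF,\widetilde\Delta_jg\rangle
\le C\norm{F}_{\dot B^{-a/2}_{r,1}}\norm{f}_{L^r}^{\frac r2-1}\cD^{\frac12}
\le\cD+C\norm{F}_{\dot B^{-a/2}_{r,1}}^2\norm{f}_{L^r}^{r-2}.
\]
By \eqref{eq:energy},
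$\frac{\mathrm d}{\mathrm dt}\norm{f}_{L^r}^2\le C\norm{F}_{\dot B^{-a/2}_{r,1}}^2$
whenever $f(t)\ne0$, and the claim follows.
\end{proof}

\begin{remark}
For a dyadic block, Proposition \ref{prop:damp} is the generalized Bernstein
inequality of Chen--Miao--Zhang \cite{CMZ} if $r<\infty$, and the localized
maximum principle of Wang--Zhang \cite{WZ} if $r=\infty$. The proof above adapts
an idea of D.~Li \cite{Li}: low frequencies of the kernel do not act on such a
block and may be modified. Proposition \ref{prop:rough} is in the spirit of the
Stroock--Varopoulos inequality. Moving a fractional derivative onto
$|f|^{r-2}f$ is a step already present in \cite{HKR1,MX,Ye}, and in \cite{LWXY}
it is combined with a fractional chain rule and the $L^r$ dissipation. What
matters here is that the same exponent $r$ appears on both sides of the estimate.
\end{remark}

\section{Modified Riesz transform and commutators}

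From now on $\alpha,\beta,p$ are as in Theorem \ref{thm:main}. All the
commutators are estimated by one lemma, which rests on the kernel identity
familiar from DiPerna--Lions \cite{DL}.

\begin{lemma}\label{lem:comm}
Let $Tf:=K_\lambda\star f$ with $K\in\mathcal S$ and $\lambda>0$. Let $u,f$ be
smooth, with $\dv u=0$. For $r\in[2,\infty[$ and $m\in[2,\infty]$,
\begin{gather}
\norm{[T,u\cdot\nabla]f}_{L^r}
+\lambda^{\frac\alpha2}\norm{[T,u\cdot\nabla]f}_{\dot B^{-\alpha/2}_{r,1}}
\lesssim\norm{\nabla u}_{L^r}\norm{f}_{L^\infty},\label{eq:c1}\\
\norm{[T,u\cdot\nabla]f}_{L^\infty}\lesssim
\lambda^{\frac2p+\frac2m}\norm{\nabla u}_{L^p}\norm{f}_{L^m}.\label{eq:c2}
\end{gather}
The constants are uniform for $K$ in a bounded subset of $\mathcal S$.
\end{lemma}

\begin{proof}
We have $[T,u\cdot\nabla]f=\dv V$ with $V:=T(uf)-u\,Tf$, and
\[
V(x)=\int K_\lambda(y)\,\delta_yu(x)f(x-y)\dd y,\qquad
\dv V(x)=\int\nabla(K_\lambda)(y)\cdot\delta_yu(x)f(x-y)\dd y .
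\]
The first inequality in \eqref{eq:diff} gives
$\lambda\norm{V}_{L^r}+\norm{\dv V}_{L^r}\lesssim
\norm{\nabla u}_{L^r}\norm{f}_{L^\infty}$. Hence
\[
\norm{\dot\Delta_j\dv V}_{L^r}\lesssim
\min\{1,2^j/\lambda\}\norm{\nabla u}_{L^r}\norm{f}_{L^\infty}.
\]
Multiplying by $2^{-j\alpha/2}$ and summing over $j$ proves \eqref{eq:c1}. For
\eqref{eq:c2}, use the second inequality in \eqref{eq:diff}, H\"older's
inequality in $y$, and
$\norm{\,|y|^{1-2/p}\,\nabla(K_\lambda)}_{L^{m'}}=C\lambda^{2/p+2/m}$.
\end{proof}

The modified Riesz transform is
\[
\cR:=\sum_{q\ge1}\cR_q,\qquad
\cR_q:=\partial_1\big(|D|^\alpha-|D|^\beta\big)^{-1}\Delta_q,
\qquad\text{so that}\qquad
\big(|D|^\alpha-|D|^\beta\big)\cR=\partial_1-\partial_1S_1 .
\]

\begin{proposition}\label{prop:R}
Let $u,\theta$ be smooth, with $\dv u=0$, and let $r\in[2,\infty[$. Then
\[
\norm{\cR\theta}_{L^r}\lesssim\norm{\theta}_{\cX},\qquad
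\norm{[\cR,u\cdot\nabla]\theta}_{\dot B^{-\alpha/2}_{r,1}}
\lesssim\norm{\nabla u}_{L^r}\norm{\theta}_{L^\infty}.
\]
\end{proposition}

\begin{proof}
The symbol of $\cR_q$ is $2^{q(1-\alpha)}m_q(2^{-q}\xi)$, where
\[
m_q(\xi):=\frac{i\xi_1\varphi(\xi)}{|\xi|^\alpha\big(1-|2^q\xi|^{\beta-\alpha}\big)} .
\]
On the support of $\varphi$ we have $|2^q\xi|\ge\frac32$, and $\beta<\alpha$, so
$(m_q)_{q\ge1}$ is bounded in $\mathcal S$. Thus
$\norm{\cR\theta}_{L^2}\lesssim\norm{\theta}_{H^{1-\alpha}}$ and
$\norm{\cR\theta}_{L^\infty}\lesssim
\sum_{q\ge1}2^{q(1-\alpha)}\norm{\widetilde\Delta_q\theta}_{L^\infty}
\lesssim\norm{\theta}_{B^{1-\alpha}_{\infty,1}}$, which implies the first
estimate. For the second, apply \eqref{eq:c1} to $T=2^{-q(1-\alpha)}\cR_q$ with
$\lambda=2^q$. The series $\sum_{q\ge1}2^{q(1-\frac{3\alpha}2)}$ converges
because $\alpha>\frac23$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

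\subsection{A priori estimates}

In this subsection $(u,\theta)$ is a smooth solution of \eqref{eq:B} on $[0,T]$,
and $0<t\le T$.

\begin{proposition}\label{prop:basic}
We have $\norm{\theta(t)}_{L^r}\le\norm{\theta^0}_{L^r}$ for $r\in[2,\infty]$,
$\norm{u(t)}_{L^2}\le\norm{u^0}_{L^2}+t\norm{\theta^0}_{L^2}$, and
\begin{equation}\label{eq:int}
\int_0^T\Big(\norm{\theta}_{\dot H^{\beta/2}}^2+\norm{\theta}_{L^\infty}^2\Big)
\dd\tau\le C_0 .
\end{equation}
\end{proposition}

\begin{proof}
The first bound is \eqref{eq:MP}. The $L^2$ energy identities give the second
one and control the first term in \eqref{eq:int}. Proposition \ref{prop:damp}
with $\lambda=1/t$, together with
$\norm{k_\lambda\star\theta}_{L^\infty}\lesssim\lambda\norm{\theta^0}_{L^2}$,
gives
$\norm{\theta(t)}_{L^\infty}\le C_0(e^{-\mu t^{1-\beta}}+t^{-1})$. So
$\norm{\theta(t)}_{L^\infty}\le C_0\min\{1,t^{-1}\}$, which is square integrable.
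\end{proof}

\begin{proposition}\label{prop:apriori}
The solution satisfies \eqref{eq:bound1} and \eqref{eq:bound2}.
\end{proposition}

\begin{proof}
Set
\[
A(t):=1+\sup_{\tau\le t}\norm{\nabla u(\tau)}_{L^2\cap L^p},\qquad
s:=\beta-\frac2p,\qquad\gamma:=\frac{1-\alpha}{s}.
\]
The assumption $p>\frac2{\alpha+\beta-1}$ says that $s>1-\alpha$, so
$0<\gamma<1$.

\medskip
\noindent$\bullet$ \textit{Step 1: Estimation of $\norm{\theta}_{\cX}$ in terms
of $A$.}

This is a variant of the smoothing effect used in \cite{HKR2,MX}. For $q\ge0$,
the block $\Delta_q\theta$ solves \eqref{eq:TD} with $a=\beta$ and
$F=-[\Delta_q,u\cdot\nabla]\theta$. By \eqref{eq:c1} with $r=2$ and
\eqref{eq:c2} with $m=\infty$, we have
$\norm{F}_{L^2\cap L^\infty}\le C_02^{2q/p}A$. We apply Proposition
\ref{prop:damp} with $\lambda=2^q$, and we also recall that
$\norm{\Delta_q\theta}_{L^2\cap L^\infty}\le C_0$ for all $q\ge-1$. For
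$r\in\{2,\infty\}$ this gives
\[
\sup_{\tau\le t}\norm{\Delta_q\theta(\tau)}_{L^r}\le
\norm{\Delta_q\theta^0}_{L^r}+C_0\min\{1,2^{-qs}A(t)\}.
\]
Splitting the sum at $2^{qs}=A$ shows that
$\sum_{q\ge0}2^{q(1-\alpha)}\min\{1,2^{-qs}A\}\lesssim A^\gamma$. Therefore
\begin{equation}\label{eq:theta}
\norm{\theta(t)}_{H^{1-\alpha}}+\sum_{q\ge-1}2^{q(1-\alpha)}
\sup_{\tau\le t}\norm{\Delta_q\theta(\tau)}_{L^\infty}\le C_0A(t)^\gamma ,
\end{equation}
and in particular $\norm{\theta(t)}_{\cX}\le C_0A(t)^\gamma$.

\medskip
\noindent$\bullet$ \textit{Step 2: Estimation of $A$.}

Let $\Gamma:=\omega-\cR\theta$. Applying $\cR$ to the temperature equation and
subtracting the result from \eqref{eq:omega}, we find
\[
\partial_t\Gamma+u\cdot\nabla\Gamma+|D|^\alpha\Gamma
=[\cR,u\cdot\nabla]\theta+\partial_1S_1\theta .
\]
Let $r\in\{2,p\}$. The commutator is bounded by Proposition \ref{prop:R}, and
Bernstein's inequalities give
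\[
\norm{\partial_1S_1\theta}_{\dot B^{-\alpha/2}_{r,1}}\lesssim
\sum_{j\le1}2^{j(1-\frac\alpha2)}\norm{\dot\Delta_j\theta}_{L^2}
\lesssim\sum_{j\le1}2^{j(1-\frac{\alpha+\beta}2)}\norm{\theta}_{\dot H^{\beta/2}}
\lesssim\norm{\theta}_{\dot H^{\beta/2}} .
\]
Since $\norm{\Gamma(0)}_{L^r}\le C_0$, Proposition \ref{prop:rough} and
\eqref{eq:int} yield
\[
\norm{\Gamma(t)}_{L^r}^2\le C_0+C_0\int_0^t\norm{\theta}_{L^\infty}^2A^2\dd\tau .
\]
Now $\norm{\nabla u}_{L^r}\lesssim\norm{\omega}_{L^r}\lesssim
\norm{\Gamma}_{L^r}+\norm{\theta}_{\cX}$ by Proposition \ref{prop:R}. With
Step 1, we obtain
\[
A(t)^2\le C_0A(t)^{2\gamma}+C_0\int_0^t\norm{\theta}_{L^\infty}^2A^2\dd\tau .
\]
As $\gamma<1$, the first term on the right is at most $\frac12A(t)^2+C_0$.
Gronwall's inequality and \eqref{eq:int} give $A(t)\le C_0$. In view of
\eqref{eq:theta} and Proposition \ref{prop:basic}, this proves \eqref{eq:bound1}.

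\medskip
\noindent$\bullet$ \textit{Step 3: Estimation of $\norm{u}_{B^1_{\infty,1}}$.}

For $q\ge0$, the block $\Delta_q\omega$ solves \eqref{eq:TD} with $a=\alpha$ and
$F=\partial_1\Delta_q\theta-[\Delta_q,u\cdot\nabla]\omega$. We use Proposition
\ref{prop:damp}, the bound \eqref{eq:c2} with $m=p$, and
$\norm{\Delta_q\omega(0)}_{L^\infty}\le C_02^{2q/p}$, to get
\[
\norm{\Delta_q\omega(t)}_{L^\infty}\le C_0\Big(2^{\frac{2q}p}e^{-\mu2^{q\alpha}t}
+2^{q(1-\alpha)}\sup_{\tau\le t}\norm{\Delta_q\theta(\tau)}_{L^\infty}
+2^{q(\frac4p-\alpha)}\Big).
\]
We sum over $q\ge0$. The first terms add up to at most $Ct^{-2/(\alpha p)}$, the
second ones are controlled by \eqref{eq:theta}, and the third ones are summable
because $p>\frac4\alpha$. Since
$\norm{u}_{B^1_{\infty,1}}\lesssim\norm{u}_{L^2}
+\sum_{q\ge0}\norm{\Delta_q\omega}_{L^\infty}$, we arrive at \eqref{eq:bound2}.
\end{proof}

\subsection{Uniqueness}

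Uniqueness follows from the next estimate, in which only one of the two
solutions needs the full regularity \eqref{eq:class}.

\begin{proposition}\label{prop:stab}
Let $(u_1,\theta_1)$ and $(u_2,\theta_2)$ solve \eqref{eq:B} on $[0,T]$, with
$u_i\in L^\infty_TH^1\cap L^1_TW^{1,\infty}$ and $\theta_i\in L^\infty_TL^2$.
Assume also that $\nabla u_2\in L^\infty_TL^p$ and
$\theta_2\in L^\infty_TB^{1-\alpha}_{\infty,1}$. Then $v:=u_1-u_2$ and
$\eta:=\theta_1-\theta_2$ satisfy
\[
\sup_{t\le T}\big(\norm{v(t)}_{H^{-\alpha/2}}+\norm{\eta(t)}_{H^{-\alpha}}\big)
\le M\big(\norm{v(0)}_{H^{-\alpha/2}}+\norm{\eta(0)}_{H^{-\alpha}}\big),
\]
where $M$ depends only on $\alpha$, $p$, $T$ and upper bounds for these norms.
\end{proposition}

\begin{proof}
The differences solve
\begin{align*}
\partial_tv+u_1\cdot\nabla v+|D|^\alpha v+\nabla(P_1-P_2)
&=\eta e_2-v\cdot\nabla u_2,\\
\partial_t\eta+u_1\cdot\nabla\eta+|D|^\beta\eta&=-v\cdot\nabla\theta_2 .
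\end{align*}
Put $\phi:=(1+|D|^\alpha)^{-1}v$, $\psi:=(1+|D|^{2\alpha})^{-1}\eta$ and
\[
Y:=\langle v,\phi\rangle+\langle\eta,\psi\rangle
\approx\norm{v}_{H^{-\alpha/2}}^2+\norm{\eta}_{H^{-\alpha}}^2
\approx\norm{\phi}_{H^{\alpha/2}}^2+\norm{\psi}_{H^\alpha}^2 .
\]
We have $\partial_tv\in L^1_TL^2$, $\partial_t\eta\in L^1_TH^{-1}$ and
$\phi,\psi\in L^\infty_TH^1$. So $Y$ is absolutely continuous, and $\frac12Y'$ is
obtained by testing the two equations with $\phi$ and $\psi$.

The pressure disappears because $\dv\phi=0$. The dissipative terms give
$\langle|D|^\alpha v,\phi\rangle=\norm{v}_{L^2}^2-\langle v,\phi\rangle$ and
$\langle|D|^\beta\eta,\psi\rangle\ge0$. After an integration by parts, the
transport terms contribute
\[
\langle v,u_1\cdot\nabla\phi\rangle+\langle\eta,u_1\cdot\nabla\psi\rangle
=\langle|D|^\alpha\phi,u_1\cdot\nabla\phi\rangle
+\langle|D|^{2\alpha}\psi,u_1\cdot\nabla\psi\rangle
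\le C\norm{\nabla u_1}_{L^\infty}Y,
\]
by Lemma \ref{lem:transport}. Next, $p>\frac4\alpha$ implies
$H^{\alpha/2}\hookrightarrow L^{\frac{2p}{p-2}}$, so
\[
|\langle\eta e_2,\phi\rangle|+|\langle v\cdot\nabla u_2,\phi\rangle|
\lesssim\norm{\eta}_{H^{-\alpha}}\norm{\phi}_{H^\alpha}
+\norm{v}_{L^2}\norm{\nabla u_2}_{L^p}\norm{\phi}_{H^{\alpha/2}}
\lesssim\big(1+\norm{\nabla u_2}_{L^p}\big)\norm{v}_{L^2}Y^{\frac12}.
\]
Finally, $v\cdot\nabla\Delta_q\theta_2=\dv(v\,\Delta_q\theta_2)$ is bounded by
$C\norm{v}_{L^2}\norm{\Delta_q\theta_2}_{L^\infty}$ in $H^{-1}$, and by $2^q$
times this quantity in $L^2$. Interpolating and summing over $q\ge-1$, we get
\[
|\langle v\cdot\nabla\theta_2,\psi\rangle|\le
\norm{v\cdot\nabla\theta_2}_{H^{-\alpha}}\norm{\psi}_{H^\alpha}
\lesssim\norm{\theta_2}_{B^{1-\alpha}_{\infty,1}}\norm{v}_{L^2}Y^{\frac12}.
\]
The factors $\norm{v}_{L^2}$ are absorbed by the dissipation, and there remains
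\[
Y'\le C\Big(1+\norm{\nabla u_1}_{L^\infty}+\norm{\nabla u_2}_{L^p}^2
+\norm{\theta_2}_{B^{1-\alpha}_{\infty,1}}^2\Big)Y .
\]
Gronwall's inequality completes the proof.
\end{proof}

\subsection{Existence}

We use the classical local theory. Smooth data give rise to a smooth solution of
\eqref{eq:B} on a maximal interval $[0,T^*[$, and if $T^*<\infty$ then
$\int_0^{T^*}(\norm{\nabla u}_{L^\infty}+\norm{\nabla\theta}_{L^\infty})\dd t=\infty$.
This is the $H^m$ energy method of \cite{CN,MB}, in which the dissipative terms
have a favorable sign.

Suppose that $T^*<\infty$. By \eqref{eq:bound2},
$\nabla u\in L^1([0,T^*[,L^\infty)$. Each $\partial_i\theta$ solves \eqref{eq:TD}
with $F=-\partial_iu\cdot\nabla\theta$, so \eqref{eq:MP} and Gronwall's
inequality bound $\norm{\nabla\theta}_{L^\infty}$ on $[0,T^*[$. This is a
contradiction, and smooth solutions are therefore global.

Now let $(u^0,\theta^0)$ be as in Theorem \ref{thm:main}, and let
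$(u^{(n)},\theta^{(n)})$ be the smooth solution issued from
$(S_nu^0,S_n\theta^0)$. These data are bounded in
$(H^1\cap\dot W^{1,p})\times\cX$, so \eqref{eq:bound1} and \eqref{eq:bound2} hold
uniformly in $n$. They also converge in $L^2$, so by Proposition \ref{prop:stab}
the solutions form a Cauchy sequence in
$C([0,T],H^{-\alpha/2}\times H^{-\alpha})$ for every $T$. Interpolation with the
bound in $H^1\times H^{1-\alpha}$ gives convergence in $C([0,T],L^2\times L^2)$.
The products $u^{(n)}\otimes u^{(n)}$ and $u^{(n)}\theta^{(n)}$ then converge in
$C([0,T],L^1)$, and the limit solves \eqref{eq:B} with data $(u^0,\theta^0)$. It
inherits \eqref{eq:bound1} and \eqref{eq:bound2} by weak lower semicontinuity of
the norms. Theorem \ref{thm:main} is proved.\qed

\section{Appendix: Technical lemmas}

The following standard inequality was used for uniqueness.

\begin{lemma}\label{lem:transport}
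Let $0<a<2$, $\phi\in H^{\max\{1,a\}}$, and let $u\in W^{1,\infty}$ be
divergence-free. Then
\[
|\langle|D|^a\phi,u\cdot\nabla\phi\rangle|\lesssim
\norm{\nabla u}_{L^\infty}\norm{\phi}_{\dot H^{a/2}}^2 .
\]
\end{lemma}

\begin{proof}
By density we may take $\phi\in C_c^\infty$. Let
$L:=u(x)\cdot\nabla_x+u(z)\cdot\nabla_z$, a divergence-free vector field on
$\R^4$, and let $w_\varepsilon:=(\varepsilon^2+|x-z|^2)^{-1-a/2}$. By
\eqref{eq:form} and an integration by parts,
\[
\langle|D|^a\phi,u\cdot\nabla\phi\rangle
=\lim_{\varepsilon\to0}\frac{c_a}4\iint w_\varepsilon\,L|\phi(x)-\phi(z)|^2
\dd x\dd z
=-\lim_{\varepsilon\to0}\frac{c_a}4\iint|\phi(x)-\phi(z)|^2\,Lw_\varepsilon
\dd x\dd z .
\]
Since $Lw_\varepsilon=(u(x)-u(z))\cdot\nabla_xw_\varepsilon$, we have
$|Lw_\varepsilon|\lesssim\norm{\nabla u}_{L^\infty}|x-z|^{-2-a}$. It remains to
use \eqref{eq:form} once more.
\end{proof}

The last statement is not needed for Theorem \ref{thm:main}. It shows that the
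kinetic energy cannot be bounded uniformly in time. Energy growth for the
viscous Boussinesq system in three dimensions was found by Brandolese and
Schonbek \cite{BS}.

\begin{proposition}\label{prop:growth}
Let $u^0=0$ and $\widehat{\theta^0}(\xi)=|\xi|^{\frac\beta2-1}\chi(\xi)$. These
data are smooth, and the solution satisfies $\sup_{t>0}\norm{u(t)}_{L^2}=\infty$.
\end{proposition}

\begin{proof}
The function $\widehat{\theta^0}$ is in $L^2$ and has compact support, so
$\theta^0$ is smooth. Suppose that $u$ is bounded in $L^2$. Then $u\theta$ and
$u\otimes u$ are bounded in $L^1$, and uniformly in time
\[
\partial_t\widehat\theta+|\xi|^\beta\widehat\theta=O(|\xi|),\qquad
\partial_t\widehat{u^2}+|\xi|^\alpha\widehat{u^2}
=\frac{\xi_1^2}{|\xi|^2}\widehat\theta+O(|\xi|).
\]
For large $t$ and $|\xi|\le t^{-1/\beta}$ we have $\chi(\xi)=1$ and
$t|\xi|^\alpha\le t|\xi|^\beta\le1$. Duhamel's formula gives
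\[
\operatorname{Re}\widehat{u^2}(t,\xi)\ge
e^{-1}t\,\xi_1^2|\xi|^{\frac\beta2-3}-O(t^2|\xi|).
\]
On the disc $|\xi|\le t^{-1/\beta}$, the first term on the right has $L^2$ norm
$ct^{1/2}$ with $c>0$, and the second has $L^2$ norm $O(t^{2-2/\beta})=O(1)$.
Thus $\norm{u(t)}_{L^2}\to\infty$, a contradiction.
\end{proof}

\end{document}
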